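\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
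\newtheorem{alg}{Algorithm}

\title{Solving unbounded convex vector optimization problems with an optimal number of scalarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner, Ulus, Rudloff, Kov\'a\v{c}ov\'a and Hey introduced $(\eps,\delta)$--solutions of unbounded convex vector optimization problems (CVOPs). They proved that their algorithms return such solutions if the ordering cone is polyhedral and the algorithms terminate. We show that termination can fail, and we give an algorithm that always terminates. It allows non-polyhedral cones and inexactly solved scalar problems, and it solves the geometric dual problem without any further condition. We bound the number of scalarizations by an explicit integral that involves the growth of the Pareto frontier. For three or more objectives and every prescribed growth, this bound is optimal up to constant factors in the count and in $\delta$. For two objectives it is optimal up to an additional additive term of order $\log(1/\delta)$.
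\end{abstract}

\section{Introduction}
In a convex vector optimization problem (CVOP), $q$ criteria that are compared by an ordering cone $C$ are minimized over a convex set. The upper image of such a problem is rarely a polyhedron, so algorithms approximate it by solving finitely many scalar convex programs, called scalarizations. These programs live in the decision space, which is usually much larger than the objective space. Their number is therefore a natural measure of effort.

For compact feasible sets the theory is well developed. L\"ohne, Rudloff and Ulus~\cite{LRU14} gave a primal and a dual algorithm for computing $\eps$--solutions. Ararat, Ulus and Umer proved finiteness of a norm-minimizing variant~\cite{AUU22} and an error of order $k^{-2/(q-1)}$ after $k$ iterations~\cite{AUU24}. Alshahrani extended this rate to $\ell_p$ norms and to batches of cuts~\cite{Als26a,Als26b}. In these works the cone is polyhedral, and a single iteration solves a scalarization at every new vertex of the outer approximation. Rates for sandwich algorithms on bounded problems are due to Lammel and K\"ufer~\cite{LK23}.

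Without compactness, there may be no polyhedron at finite Hausdorff distance from the upper image~\cite{Ulus18}. Wagner, Ulus, Rudloff, Kov\'a\v{c}ov\'a and Hey~\cite{WURKH} therefore introduced $(\eps,\delta)$--solutions, in which the recession cone may be enlarged by $\delta$; see also~\cite{Dor22}. Their main results \cite[Theorems 5.3, 6.1, 6.6 and 6.8]{WURKH} state that their algorithms are correct provided that they terminate. Finiteness is known for a variant of the phase that approximates the recession cone, see \cite[Remark 5.4]{WURKH} and \cite{DL22}. The ordering cone has to be polyhedral, and the dual algorithm needs an extra boundedness condition. Both restrictions are raised as open questions in \cite[Section 8]{WURKH}. Later work computes the recession cone from an explicit Lagrange dual~\cite{KU23}, treats unbounded convex projections~\cite{KR23}, and proves the existence of solutions in a different sense, based on homogenization~\cite{DKL26}. We know of no bound on the number of scalarizations needed for an $(\eps,\delta)$--solution, or on the size of such a solution.

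The termination hypothesis cannot simply be dropped. In Example~\ref{ex:fail} every scalarization met by the primal algorithm of~\cite{WURKH} has an optimal solution, and yet that algorithm runs forever. We give a different algorithm, which uses the same two types of scalarization, terminates on every problem, and removes both restrictions above. Its cost is governed by
\begin{equation}\label{eq:Phi}
\Phi_R(\eps,\delta):=\int_\delta^1\Big(\frac1t+\frac{R(t)}{\eps}\Big)^{\frac{q-1}{2}}\frac{dt}{\sqrt t}.
\end{equation}
Here $R(t)$ is the radius of the part of the frontier that belongs to weights at relative depth at least $t$ in the set of bounded weights (Definition~\ref{def:R}). The algorithm does not need to know $R$. Theorem~\ref{thm:main} shows that, for small $\delta$, it solves at most $\kappa\,\Phi_R(\eps,\delta/\kappa)$ scalarizations, where $\kappa$ depends only on $q$ and on the width of $C$ around a fixed interior direction. Conversely, for $q\ge3$ and any prescribed bound $R$, Theorem~\ref{thm:lower} provides a single problem all of whose solutions have at least $\Phi_R(\eps,\kappa\delta)/\kappa$ elements, for all $\eps$ and all small $\delta$. For self-bounded problems with $q\geq3$, for instance, the exact worst-case order is $\delta^{-(q-2)/2}\eps^{-(q-1)/2}$.

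Several ingredients come from earlier work. The division into two phases and the suggestion to perturb the weights are from~\cite{WURKH}. Tilting an outer direction towards the interior is from~\cite{DL22}, and approximating the recession cone through its dual is from~\cite{KU23}. For convex bodies, Kamenev~\cite{Kam03} combined primal and dual steps to save function evaluations. Our first counting lemma adapts the packing argument of Dudley~\cite{Dud74} and the parametrization of Minty~\cite{Min62}. The second uses volume products in the spirit of Arya, da Fonseca and Mount~\cite{AFM}. The rule that keeps the iterates from escaping to infinity resembles the projection step of level methods~\cite{LNN95}.

Sections~\ref{sec:prel}--\ref{sec:scal} collect notation, solution concepts and scalarizations. Section~\ref{sec:cone} treats the recession cone. Section~\ref{sec:alg} contains the algorithm and the main theorem, and Section~\ref{sec:lower} the lower bound. Examples and concluding remarks follow in Sections~\ref{sec:ex} and~\ref{sec:conc}.

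\section{Preliminaries}\label{sec:prel}
We write $\Int$, $\ri$, $\cl$, $\aff$, $\conv$ and $\cone$ for interior, relative interior, closure, and affine, convex and convex conic hull. For a set $A$, we denote by $\#A$ its cardinality, by $A_\infty$ its recession cone, and by $A^+=\{w\mid w^\T a\ge0\ \forall a\in A\}$ its dual cone. As in~\cite{WURKH}, $\norm{\cdot}$ is the $\ell_1$ norm, $B_1(0)$ its closed unit ball and $d_H$ its Hausdorff distance. The Euclidean norm is $|\cdot|$, with closed unit ball $B$.

For closed convex cones $A\subseteq A'\subseteq\R^q$ let
\[
e(A',A):=\max\{-u^\T d\mid d\in A',\ \norm{d}\le1,\ u\in A^+,\ \norm{u}_\infty\le1\}.
\]

\begin{lemma}[cf.~\cite{WW67,KU23}]\label{lem:polar}
The number $e=e(A',A)$ is the largest $\ell_1$ distance from a point of $A'\cap B_1(0)$ to $A$. It is also the largest $\ell_\infty$ distance from a point $u\in A^+$ with $\norm u_\infty\le 1$ to $(A')^+$. Moreover,
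\[
e\le d_H(A\cap B_1(0),A'\cap B_1(0))\le 2e.
\]
\end{lemma}
\begin{proof}
In any norm, the distance from $d$ to a closed convex cone $K$ is the maximum of $-u^\T d$ over all $u\in K^+$ of dual norm at most one. This gives both descriptions and the left inequality. If $\norm d\le1$, $a\in A$ and $\norm{d-a}\le e$, then $a/\max\{1,\norm a\}$ is within $e$ of $a$. This gives the right inequality.
\end{proof}

We use three classical facts about convex bodies $Q,U\subseteq\R^m$, $m\ge1$. For the theorems of Minkowski and John, see~\cite{Sch14}.
\begin{enumerate}[(G1)]
\item If $Q$ has centroid $0$, then $-Q\subseteq mQ$ (Minkowski). John's theorem, applied to $Q\cap(-Q)$, then gives linear coordinates in which $B\subseteq Q\subseteq m^{3/2}B$.
\item If $0\in\Int U$ and $U^\circ$ is the polar body, then $\vol U\vol U^\circ\ge(\vol B)^2/(2m)^m$. Indeed, the product is invariant under invertible linear maps, and by John's theorem we may assume $a+B\subseteq U\subseteq a+mB$ for some $a$, so that $U\subseteq2mB$.
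\item If $Q\subseteq\rho B$ and $0<\tau\le\rho$, then some polytope between $Q$ and $Q+\tau B$ has at most $c_m(\rho/\tau)^{(m-1)/2}$ facets, where $c_m$ depends only on $m$ (Dudley~\cite{Dud74}; the construction is explicit).
\end{enumerate}

\section{Problem formulation and solution concept}\label{sec:prob}
Let $q\ge2$. We consider the problem
\begin{equation}\tag{P}\label{P}
\text{minimize }\Gamma(x)\quad\text{with respect to }\le_C\quad\text{subject to }x\in\X,
\end{equation}
where $y\le_Cy'$ means $y'-y\in C$. Its upper image is $\PP:=\cl(\Gamma(\X)+C)$. The following is in force throughout.

\begin{assumption}\label{ass}
\begin{enumerate}[(a)]
\item The cone $C\subseteq\R^q$ is closed, convex, pointed and solid.
\item The set $\X\subseteq\R^n$ is convex, and $\Gamma:\X\to\R^q$ is $C$-convex.
\item A point $x^0\in\X$ is known, and $\Gamma$ is translated so that $\Gamma(x^0)=0$.
\item A direction $c\in\Int C$ with $\norm c=1$ and a number $\alpha\in(0,1]$ with $c+\alpha B_1(0)\subseteq C$ are fixed.
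\end{enumerate}
\end{assumption}

This covers all problems considered in~\cite{WURKH}. The letter $\kappa$ denotes positive constants that depend only on $q$ and $\alpha$ and may change from line to line. For $w\in C^+$ put
\[
h(w):=\inf_{x\in\X}w^\T\Gamma(x)=\inf_{y\in\PP}w^\T y,\qquad W:=\{w\in C^+\mid c^\T w=1,\ h(w)>-\infty\}.
\]
The function $h$ is concave, and the set $W$ of bounded weights is convex. By (d),
\begin{equation}\label{eq:wnorm}
1\le\norm w_\infty\le1/\alpha\qquad(w\in\cl W).
\end{equation}
The separation theorem gives $\PP=\{y\mid w^\T y\ge h(w)\ \forall w\in W\}$. Hence $\PP_\infty=W^+$ and $\PP_\infty^+=\cone\cl W$, cf.~\cite{Ulus18}. The conditions $\PP=\R^q$, $W=\emptyset$ and $-c\in\PP_\infty$ are equivalent. Our first scalarization detects this trivial case, and all results below assume $\PP\ne\R^q$.

\subsection{Solution concept}
A point $x\in\X$ is a \emph{weak minimizer} if $\Gamma(x)-\Int C$ does not meet $\Gamma(\X)$.

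\begin{definition}[see \cite{WURKH}]
A finite set $\Y\subseteq\R^q$ with $d_H(\PP_\infty\cap B_1(0),\cone\Y\cap B_1(0))\le\delta$ is a \textbf{$\delta$--outer approximation} of $\PP_\infty$ if $\PP_\infty\subseteq\cone\Y$, and a \textbf{$\delta$--inner approximation} if $\cone\Y\subseteq\PP_\infty$. Let $\Y$ be a $\delta$--outer approximation.
\begin{enumerate}[(a)]
\item If $\bar\X\subseteq\X$ is finite and
\begin{equation}\label{eq:sol}
\PP\subseteq\conv\Gamma(\bar\X)+\cone\Y-\eps\{c\},
\end{equation}
we call $(\bar\X,\Y)$ an \textbf{$(\eps,\delta)$--infimizer}. If moreover $\bar\X$ consists of weak minimizers, the pair is a \textbf{finite weak $(\eps,\delta)$--solution} of~\eqref{P}.
\item Let $\bar{\mathcal T}\subseteq W\cap\Y^+$ be finite. The pair $(\bar{\mathcal T},\Y)$ is a \textbf{finite $(\eps,\delta)$--solution of the geometric dual problem} if every $w\in W\cap\Y^+$ is a convex combination $\sum_{u\in\bar{\mathcal T}}\lambda_uu$ with $h(w)\le\sum_u\lambda_uh(u)+\eps$.
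\end{enumerate}
\end{definition}

Part (b) is \cite[Definition 6.4]{WURKH}, written with weights instead of affine coordinates on the hyperplane $c^\T w=1$. Weak minimizers need not exist, as $\Gamma(x)=(e^x-1)c$ on $\X=\R$ shows. Some attainment condition is therefore unavoidable when passing from infimizers to solutions.

\subsection{Growth of the frontier}
Fix any $w^\circ\in\ri W$, and $\delta_0>0$ such that $\cl W$ contains every $w\in\aff W$ with $\norm{w-w^\circ}_\infty\le\delta_0/8$. These data enter only the analysis.

\begin{definition}\label{def:R}
For $t\in(0,1]$ let $W_t:=tw^\circ+(1-t)\cl W$. The \textbf{profile} of~\eqref{P} is
\[
R(t):=\sup_{w\in W_t}\ \min\{\norm y\mid y\in\PP,\ w^\T y=h(w)\}.
\]
\end{definition}

The profile is nonincreasing, and it is finite for every problem. Indeed, $\PP$ is invariant under translations orthogonal to $W$, so we may work in the linear span of $W$. There $W_t$ is a compact subset of the interior of the domain of $h$. The minimizers in question are the supergradients of $h$, which exist and are uniformly bounded on such a set \cite[Corollary 23.5.3, Theorems 23.4 and 24.7]{Roc70}.

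\section{Scalarizations}\label{sec:scal}
The weighted sum scalarization is
\begin{equation}\tag{P$_1(w)$}
\text{minimize } w^\T\Gamma(x)\quad\text{subject to }x\in\X.
\end{equation}
For $w\in W$ and $\eta\ge0$, an \emph{$\eta$--solution} is a point $x\in\X$ with $w^\T\Gamma(x)\le h(w)+\eta$. A $0$--solution is a weak minimizer.

For a closed convex cone $K\supseteq C$, the Pascoletti--Serafini scalarization and its Lagrange dual are
\begin{align}
&\text{maximize } z&&\text{subject to }x\in\X,\ v+zd-\Gamma(x)\in K,\tag{P$_2(v,d,K)$}\\
&\text{minimize } w^\T v-h(w)&&\text{subject to }w\in K^+,\ w^\T d=-1.\tag{D$_2(v,d,K)$}
\end{align}
The pair counts as one scalarization. An \emph{$\eta$--solution} is a triple $(x,z,w)$, feasible for both problems, with $w^\T v-h(w)\le z+\eta$. Part (a) of the next statement is essentially \cite[Proposition 4.6]{WURKH}.

\begin{proposition}\label{prop:scal}
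\begin{enumerate}[(a)]
\item If $p\in\PP_\infty$, then P$_2(c,p,C)$ is unbounded. Otherwise it is bounded, and D$_2(c,p,C)$ has a feasible point with finite objective value. Any such point is a positive multiple of some $w\in W$ with $w^\T p<0$.
\item If $S\subseteq W$ is a nonempty polytope, then P$_2(v,-c,S^+)$ has an $\eta$--solution $(x,z,w)$ for all $v\in\R^q$ and $\eta>0$, and $w\in S$.
\item If $\Gamma(\X)+C$ is closed and $x\in\X$, then P$_2(\Gamma(x),-c,C)$ has an optimal solution $(x',z')$. The point $x'$ is a weak minimizer with $\Gamma(x')\le_C\Gamma(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $p\in\PP_\infty$, then $c+zp\in\PP+\Int C\subseteq\Gamma(\X)+C$ for all $z\ge0$. If $p\notin\PP_\infty=W^+$, some $w\in W$ has $w^\T p<0$. A multiple of it is dual feasible, and weak duality applies. The last claim holds because $c^\T w>0$ on $C^+\setminus\{0\}$.

(b) The dual feasible set is $S$, and the primal value is $\sup_{y\in\PP}\min_{w\in S}w^\T(v-y)$. Since $S$ is compact, the minimax theorem \cite[Corollary 37.3.2]{Roc70} shows that this equals $\inf_{w\in S}(w^\T v-h(w))$. The common value is finite.

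(c) The feasible values of $z$ form a closed interval that contains $0$. It is bounded above because $W\neq\emptyset$. So an optimal $z'\ge0$ exists, and $\Gamma(x')\le_C\Gamma(x)-z'c\le_C\Gamma(x)$. A point of $\Gamma(\X)$ in $\Gamma(x')-\Int C$ would allow a larger $z$.
\end{proof}

Solving the scalarization in (a) will be called \emph{testing} $p$.

\section{Approximating the recession cone}\label{sec:cone}
From now on $\eps>0$ and $\delta\in(0,1]$ are fixed, and
\[
\theta:=\alpha^2\delta/16,\qquad\Theta:=\{\theta,2\theta,4\theta,\dots\}\cap(0,1].
\]
The first phase keeps finite sets $\Y_{In}\subseteq\PP_\infty$ and $W_{In}\subseteq W$, so that $\cone\Y_{In}\subseteq\PP_\infty\subseteq W_{In}^+$. It takes an outer direction farthest from the inner cone and moves it along $c$ by half of that distance. Either outcome of the test then changes one of the two cones by an amount proportional to the current error.

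\begin{alg}[Approximation of $\PP_\infty$]\label{alg1}\leavevmode
\begin{enumerate}[1.]
\item Test $-c$. If $-c\in\PP_\infty$, report $\PP=\R^q$ and stop. Otherwise let $w$ be the weight obtained, and set $W_{In}:=\{w\}$ and $\Y_{In}:=\{c\}$.
\item Compute $\Delta:=e(W_{In}^+,\cone\Y_{In})$ and a pair $(d,u)$ attaining this maximum. If $\Delta\le\theta$, return $\Y_{In}$ and $W_{In}$.
\item Test $p:=d+\frac\Delta2c$. If $p\in\PP_\infty$, add $p$ to $\Y_{In}$. Otherwise add the weight obtained to $W_{In}$. Go to step 2.
\end{enumerate}
\end{alg}

Step 2 amounts to one linear program for each vertex of $W_{In}^+\cap B_1(0)$. The iterations are counted by the following lemma.

\begin{lemma}\label{lem:cone}
Let $M\ge1$ and $0<s\le1$. Let $a_1,b_1,\dots,a_N,b_N\in\R^q$ be Euclidean unit vectors with
\[
a_k^\T b_k\le-s,\qquad a_k^\T b_j\ge0\ \text{ for }j<k,\qquad a_k^\T b_j\ge-Ms\ \text{ for all }j,k.
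\]
Then $N\le \kappa_{q,M}\,s^{-(q-2)/2}$, where $\kappa_{q,M}$ depends only on $q$ and $M$.
\end{lemma}
\begin{proof}
Let $\tau:=\sqrt{32Ms}$. Choose a maximal set $J$ of indices for which the pairs $(a_j,b_j)\in\R^{2q}$ have mutual distances at least $\tau$. Choose a $\tau$-separated set $G\subseteq[1,2]$ with $\#G\ge1/\tau$. For distinct triples $(j,\lambda,\mu)$ and $(k,\lambda',\mu')$ in $J\times G\times G$ put $b:=\lambda b_j-\lambda'b_k$ and $a:=\mu a_j-\mu'a_k$. We have
\[
|b|^2=(\lambda-\lambda')^2+\lambda\lambda'|b_j-b_k|^2,
\]
and likewise for $a$, so $|a|^2+|b|^2\ge\tau^2$. Expanding $a^\T b$ and using the first and third hypotheses gives $a^\T b\le8Ms$. Hence $|b-a|^2\ge\tau^2/2$. The points $\lambda b_j-\mu a_j\in4B$ are therefore $\tau/\sqrt2$-separated. Comparing volumes yields $\tau^{-2}\#J\le(1+8\sqrt2/\tau)^q$, that is, $\#J=O(s^{-(q-2)/2})$.

By maximality, the balls of radius $\tau$ around the pairs indexed by $J$ contain all pairs. Split each ball into a number of pieces, bounded in terms of $q$ and $M$, of diameter at most $\sqrt{s/2}$. If $k_1<\dots<k_l$ are the indices in one piece, then
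\[
a_{k_1}^\T(b_{k_i}-b_{k_{i+1}})\ge a_{k_{i+1}}^\T(b_{k_i}-b_{k_{i+1}})-s/2\ge s/2.
\]
Summing over $i$ gives $(l-1)s/2\le a_{k_1}^\T(b_{k_1}-b_{k_l})\le Ms$. So each piece contains at most $2M+1$ indices.
\end{proof}

For the output of Algorithm~\ref{alg1}, let $S_0:=\conv W_{In}$, let $\bar w$ be the centroid of $S_0$ in its affine hull, and put
\[
S_t:=t\bar w+(1-t)S_0\subseteq W\qquad(0\le t\le1).
\]
Choose a polytope $\Omega$ and a finite set $\Y_{Out}$ with
\begin{equation}\label{eq:Omega}
S_{3\theta}\subseteq\Omega\subseteq S_{2\theta},\qquad\cone\Y_{Out}=\Omega^+,\qquad\#\Y_{Out}\le\kappa\,\theta^{-(q-2)/2}.
\end{equation}
This needs no scalarization. If $S_0$ is a point, take $\Omega=S_0$. Otherwise apply (G3) with $\tau=\theta$ to $S_{3\theta}-\bar w$, in the coordinates that (G1) provides for $S_0-\bar w$. The cone over $\Omega$ is then described by one inequality per facet of $\Omega$ and at most $2q+1$ further inequalities. Their normals form $\Y_{Out}$.

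\begin{theorem}\label{thm:cone}
Algorithm~\ref{alg1} terminates after at most $\kappa\sum_{t\in\Theta}t^{-(q-2)/2}$ scalarizations. This is at most $\kappa\,\delta^{-(q-2)/2}$ for $q\ge3$, and at most $\kappa\log(2/\delta)$ for $q=2$. Moreover:
\begin{enumerate}[(a)]
\item Every $w\in\cl W$ has $\ell_\infty$ distance at most $\delta/8$ from $S_0$ and at most $\delta/2$ from $\Omega$.
\item $\Y_{In}$ is a $\delta$--inner and $\Y_{Out}$ is a $\delta$--outer approximation of $\PP_\infty$.
\item If $\delta\le\delta_0$, then $S_t\subseteq W_{t/q}$ for all $t\in(0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
In step 3 we have $\theta<\Delta\le1$, hence $\norm d=\norm u_\infty=1$ and $\frac12\le\norm p\le\frac32$. Fix $t\in\Theta$ and consider the iterations with $t<\Delta\le2t$.

For those that add a direction, let $(a_k,b_k)$ be the pairs $(u,p)$ in order of appearance. Then $a_k^\T b_k\le-\Delta/2\le -t/2$, and $a_k^\T b_j\ge0$ for $j<k$ because $u\in\Y_{In}^+$. Every $b_j$ lies in $\PP_\infty$, which is contained in $W_{In}^+$ at all times. So the definition of $\Delta$ gives $a_k^\T b_j\ge-3t$ for all $j$.

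For those that add a weight, take the pairs $(d,w)$. From $w^\T p\le0$ and $c^\T w=1$ we get $a_k^\T b_k\le-t/2$, and $a_k^\T b_j\ge0$ for $j<k$ because $d\in W_{In}^+$. Every $b_j$ lies in $\Y_{In}^+$ at all times, so $a_k^\T b_j\ge-2t/\alpha$ by~\eqref{eq:wnorm}.

In both cases all Euclidean norms lie between $1/\kappa$ and $\kappa$. After normalization, Lemma~\ref{lem:cone} bounds the length of any finite initial part of either sequence by $\kappa t^{-(q-2)/2}$. This proves termination and the count.

(a) Let $w\in\cl W\subseteq\Y_{In}^+$. By Lemma~\ref{lem:polar} and~\eqref{eq:wnorm}, there are $\lambda\ge0$ and $w'\in S_0$ with $\norm{w-\lambda w'}_\infty\le\theta/\alpha$. Taking the inner product with $c$ gives $|1-\lambda|\le\theta/\alpha$. Hence $\norm{w-w'}_\infty\le2\theta/\alpha^2=\delta/8$. The point $3\theta\bar w+(1-3\theta)w'\in\Omega$ is within $6\theta/\alpha\le3\delta/8$ of $w'$.

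(b) We have $e(\PP_\infty,\cone\Y_{In})\le\theta\le\delta/2$. Further, $\PP_\infty=W^+\subseteq\Omega^+$. Every $u\in\PP_\infty^+$ with $\norm u_\infty\le1$ has the form $\lambda w$ with $w\in\cl W$ and $0\le\lambda\le1$, so by (a) it is within $\delta/2$ of $\cone\Omega$. Thus $e(\Omega^+,\PP_\infty)\le\delta/2$. Lemma~\ref{lem:polar} gives both claims.

(c) If $w^\circ\notin S_0$, separate $w^\circ$ strictly from $S_0$ within $\aff W$. Then some point of $\aff W$ at distance $\delta_0/8$ from $w^\circ$ has distance greater than $\delta_0/8$ from $S_0$. It lies in $\cl W$, contrary to (a). So $w^\circ\in S_0$. By (G1), $w':=\bar w+(\bar w-w^\circ)/(q-1)\in S_0$. Hence $\bar w=\frac1qw^\circ+\frac{q-1}qw'$, which implies the claim.
\end{proof}

\section{An algorithm for solving unbounded CVOPs}\label{sec:alg}
\subsection{Primal--dual algorithm}
Let $\eta:=\eps/8$, and for $w\in W$ and $y\in\R^q$ put
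\[
\sigma(w,y):=w^\T y-h(w),\qquad\nu(y):=\max_{w'\in S_0}(\bar w-w')^\T y.
\]
The function $\nu$ is nonnegative and polyhedral, and $\nu(y+zc)=\nu(y)$ for all $z\in\R$. The second phase builds triples $(x_j,y_j,w_j)$ with
\begin{equation}\label{eq:inv}
x_j\in\X,\qquad w_j\in S_\theta,\qquad y_j\in\Gamma(x_j)+S_\theta^+,\qquad\sigma(w_j,y_j)\le\eta.
\end{equation}
The first $k$ triples define
\[
\mathcal O_k:=\{v\mid w_j^\T v\ge w_j^\T y_j-\eta\ \text{ for } j\le k\},\qquad h_k(u):=\min_{j\le k}u^\T\Gamma(x_j).
\]
By~\eqref{eq:inv}, $\PP\subseteq\mathcal O_k$ and $h\le h_k$. We call $(v,u)\in\mathcal O_k\times S_\theta$ a \emph{gap pair} if
\[
h_k(u)-u^\T v\ge\eps.
\]
The algorithm works with all weights in $S_\theta$, but requires accuracy only on the smaller set $\Omega$. It always treats a gap pair with the least $\nu(v)$. Together, these two rules keep the iterates bounded.

\begin{alg}[Solving a CVOP]\label{alg2}\leavevmode
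\begin{enumerate}[1.]
\item Run Algorithm~\ref{alg1}, and choose $\Omega$ and $\Y_{Out}$ as in~\eqref{eq:Omega}.
\item Compute an $\eta$--solution $x_1$ of P$_1(\bar w)$. Set $y_1:=\Gamma(x_1)$, $w_1:=\bar w$ and $k:=1$.
\item If no gap pair has $u\in\Omega$, go to step 6.
\item Among all gap pairs choose $(v,u)$ with minimal $\nu(v)$. Compute an $\eta$--solution $(x,z,w)$ of P$_2(v,-c,S_\theta^+)$.
\item If $z\le-\eps/2$, let the next triple be $(x,v-zc,w)$ (\emph{primal step}). Otherwise compute an $\eta$--solution $x'$ of P$_1(u)$ and let the next triple be $(x',\Gamma(x'),u)$ (\emph{dual step}). Increase $k$ by one and go to step 3.
\item Return $\Y_{In}$, $\Y_{Out}$, $\bar\X:=\{x_1,\dots,x_k\}$, and the set $\bar{\mathcal T}$ of all vertices of the polytopes $\{u\in\Omega\mid h_k(u)=u^\T\Gamma(x_j)\}$, $j\le k$.
\end{enumerate}
\end{alg}

All steps are well defined. The required $\eta$--solutions exist by Proposition~\ref{prop:scal}(b) and because $S_\theta\subseteq W$. The resulting triples satisfy~\eqref{eq:inv}. For fixed $v$, the maximum of $h_k(u)-u^\T v$ over $S_\theta$, or over $\Omega$, is attained at a vertex of one of the finitely many polytopes on which $h_k$ is linear. Hence the test in step 3 and the choice in step 4 reduce to finitely many linear programs in the objective space, and the minimum of $\nu$ is attained.

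\subsection{Termination and number of scalarizations}
We first show that every new triple is far from all previous ones.

\begin{lemma}\label{lem:sep}
For $i\ne j$ we have $\sigma(w_i,y_j)\ge0$ and $(w_i-w_j)^\T(y_j-y_i)\ge\eta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:inv}, $w^\T y_j\ge w^\T\Gamma(x_j)\ge h(w)$ for all $w\in S_\theta$. This gives the first claim. The second is symmetric in $i$ and $j$, so let $j\le k$ and $i=k+1$. In a primal step, $v\in\mathcal O_k$ gives
\[
\sigma(w_j,y_i)=w_j^\T v-z-h(w_j)\ge\eps/2-\eta.
\]
In a dual step, $h(u)\le u^\T\Gamma(x)\le u^\T v-z<u^\T v+\eps/2$, while $u^\T y_j\ge h_k(u)\ge u^\T v+\eps$. So $\sigma(w_i,y_j)>\eps/2$. In both cases
\[
(w_i-w_j)^\T(y_j-y_i)=\sigma(w_i,y_j)+\sigma(w_j,y_i)-\sigma(w_i,y_i)-\sigma(w_j,y_j)\ge\eps/2-3\eta=\eta.\qedhere
\]
\end{proof}

For $t\in(0,1]$ let $\ell(t)$ be the least nonnegative number such that
\[
h(u)-h(u')\le s\,\ell(t)\quad\text{whenever }u,u'\in S_t,\ u'=u+s(w'-\bar w),\ s>0,\ w'\in S_0.
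\]
The function $\ell$ is nonincreasing. It is finite because the finite concave function $h$ on $S_0$ is Lipschitz on the compact set $S_t\subseteq\ri S_0$ \cite[Theorem 10.4]{Roc70}.

\begin{lemma}\label{lem:size}
If $t\in\Theta$ and $w_j\in S_t$, then $\nu(y_j)\le\ell(t/2)+2\eps/t$.
\end{lemma}
\begin{proof}
Let $0<s\le\frac12$, $u\in S_{2s}$ and $y\in\R^q$. Take $w'\in S_0$ attaining $\nu(y)$. Then $u':=u+s(w'-\bar w)$ lies in $S_s$, and
\begin{equation}\label{eq:move}
\sigma(u',y)\le\sigma(u,y)+s\,\ell(s)-s\,\nu(y).
\end{equation}
If $t\ge2\theta$ or $y_j\in\PP$, then $\sigma(\cdot,y_j)\ge0$ on $S_{t/2}$. In that case the claim follows from~\eqref{eq:move} with $s=t/2$, $u=w_j$ and $y=y_j$.

There remains the case of a primal step and $t=\theta$. Here $\nu(y_j)=\nu(v)$ for the point $v$ chosen in step 4. So it suffices to show that, whenever step 4 is reached, the first component of some gap pair has $\nu$-value at most $L:=\ell(\theta)+2\eps/\theta$.

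By step 3 there is a gap pair $(v',u)$ with $u\in\Omega\subseteq S_{2\theta}$. We may assume $\nu(v')>L$. Choose $y\in\PP\subseteq\mathcal O_k$ with $\sigma(u,y)\le\eps$. By~\eqref{eq:move} with $s=\theta$, we have $\nu(y)<L$. If $(y,u)$ is a gap pair, we are done. Otherwise $u^\T v'\le h_k(u)-\eps<u^\T y$. Let $v''$ be a point of the segment $[y,v']$ with $\nu(v'')=L$. Then $v''\in\mathcal O_k$ and $\sigma(u,v'')\le\eps$. Now~\eqref{eq:move} yields $u'\in S_\theta$ with $\sigma(u',v'')\le-\eps$. Since $h_k\ge h$, the pair $(v'',u')$ is a gap pair.
\end{proof}

The next lemma counts separated points in a shell of relative thickness $2t$. Its factor $\sqrt t$ is what makes the final bound sharp.

\begin{lemma}\label{lem:shell}
Let $1\le m<q$, and let $Q\subseteq\R^m$ be a convex body with $B\subseteq Q\subseteq m^{3/2}B$ and gauge function $\gamma$. Let $0<t\le1$. Suppose that points $\xi_1,\dots,\xi_N$ and affine functions $a_1,\dots,a_N$ with gradients $\zeta_1,\dots,\zeta_N$ satisfy, for all $j$ and all $i\ne j$,
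\[
1-2t\le\gamma(\xi_j)\le1,\quad|\zeta_j|\le L,\quad a_i(\xi_j)\le a_j(\xi_j)+\eta,\quad(\xi_i-\xi_j)^\T(\zeta_i-\zeta_j)\ge\eta.
\]
Then $N\le\kappa\sqrt t\,(1/t+L/\eta)^{m/2}$.
\end{lemma}
\begin{proof}
We attach to each index two bodies that are polar to each other up to scaling, and pack each of the two families into a set of known volume.

\emph{Construction.} Put $s(\xi):=3+(\gamma(\xi)-1)/t$ and $\phi:=\eta\max\{s,0\}^2$. Both functions are convex, $s$ is $(1/t)$-Lipschitz, and $s_j:=s(\xi_j)\in[1,3]$. Choose a subgradient $n_j$ of $s$ at $\xi_j$. Then $2\eta s_jn_j$ is a subgradient of $\phi$ at $\xi_j$. Define
\[
D_j(\xi):=\max_ia_i(\xi)-a_j(\xi)+\phi(\xi)-\phi(\xi_j)-2\eta s_jn_j^\T(\xi-\xi_j),\qquad\pi_j:=\zeta_j+2\eta s_jn_j.
\]
Each $D_j$ is convex and nonnegative, and $D_j(\xi_j)\le\eta$. The difference $D_i-D_j$ is affine with gradient $\pi_j-\pi_i$. For $i\ne j$, monotonicity of subgradients gives
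\[
b_{ij}:=(\xi_i-\xi_j)^\T(\pi_i-\pi_j)\ge\eta,
\]
and therefore
\begin{equation}\label{eq:bij}
D_i(\xi_j)+D_j(\xi_i)=b_{ij}+D_i(\xi_i)+D_j(\xi_j)\le3b_{ij}.
\end{equation}
Let $U_j:=\{\xi\mid D_j(\xi_j+\xi)\le2\eta\}$ and $V_j:=\eta U_j^\circ$.

\emph{Location.} We have $D_j\ge\eta(\max\{s,0\}^2-2s_js+s_j^2)$. The right side exceeds $2\eta$ unless $-1\le s\le5$. Hence $\xi_j+U_j$ lies in the shell $\{1-4t\le\gamma\le1+2t\}$, which has volume at most $\kappa t$.

On $\xi_j+tB$ we have $s\le4$, so $D_j$ is Lipschitz there with constant $\Lambda:=2L+14\eta/t$. As $\eta/\Lambda\le t$, it follows that $(\eta/\Lambda)B\subseteq U_j$ and $V_j\subseteq\Lambda B$. Since also $|\pi_j|\le\Lambda$, we get $\pi_j+V_j\subseteq2\Lambda B$.

\emph{The sets $\xi_j+\frac18U_j$ are pairwise disjoint.} For $\xi\in U_i$,
\[
(\pi_j-\pi_i)^\T\xi=(D_i-D_j)(\xi_i+\xi)-(D_i-D_j)(\xi_i)\le2\eta+D_j(\xi_i).
\]
Suppose $\xi_i+\xi/8=\xi_j+\xi'/8$ with $i\neq j$, $\xi\in U_i$ and $\xi'\in U_j$. Adding the last inequality to its counterpart for $\xi'$ and using~\eqref{eq:bij} gives
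\[
8b_{ij}=(\pi_j-\pi_i)^\T(\xi-\xi')\le4\eta+3b_{ij}\le7b_{ij},
\]
which is impossible.

\emph{The sets $\pi_j+\frac18V_j$ are pairwise disjoint.} With $\lambda:=\eta/(\eta+D_i(\xi_j))$, convexity of $D_i$ shows $\lambda(\xi_j-\xi_i)\in U_i$. So $\pi^\T(\xi_j-\xi_i)\le\eta+D_i(\xi_j)$ for all $\pi\in V_i$. If $\pi_i+\pi/8=\pi_j+\pi'/8$ with $i\neq j$, $\pi\in V_i$ and $\pi'\in V_j$, then
\[
8b_{ij}=(\pi-\pi')^\T(\xi_j-\xi_i)\le2\eta+3b_{ij}\le5b_{ij},
\]
which is again impossible.

Consequently $\sum_j\vol U_j\le\kappa t$ and $\sum_j\vol V_j\le\kappa\Lambda^m$. By (G2) and the Cauchy--Schwarz inequality,
\[
N\eta^{m/2}\le\kappa\sum_j\sqrt{\vol U_j\vol V_j}\le\kappa\sqrt{t\Lambda^m}.\qedhere
\]
\end{proof}

We can now prove the main result. Recall $\Phi_R$ from~\eqref{eq:Phi}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\PP\ne\R^q$, $\eps>0$ and $\delta\in(0,1]$. Then Algorithm~\ref{alg2} terminates, whichever $\eta$--solutions are used and however ties are broken. Moreover:
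\begin{enumerate}[(a)]
\item $\Y_{In}$ is a $\delta$--inner approximation of $\PP_\infty$. The pair $(\bar\X,\Y_{Out})$ is an $(\eps,\delta)$--infimizer, and each point of $\bar\X$ is an $\frac\eps8$--solution of a weighted sum problem. The pair $(\bar{\mathcal T},\Y_{Out})$ is a finite $(\eps,\delta)$--solution of the geometric dual problem.
\item If the scalarizations in steps 2--5 are solved exactly, then $(\bar\X,\Y_{Out})$ is a finite weak $(\eps,\delta)$--solution of~\eqref{P}. If $\Gamma(\X)+C$ is closed, then exactness in these steps is not needed: one further scalarization per point of $\bar\X$ turns the pair into such a solution.
\item If $\delta\le\delta_0$, then the total number $N$ of scalarizations, including those in (b), satisfies
\[
N\le\kappa\,\Phi_R\Big(\eps,\frac{\alpha^2\delta}{64q}\Big).
\]
The same bound holds for $\#\bar\X+\#\Y_{In}+\#\Y_{Out}$.
\end{enumerate}
\end{theorem}
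\begin{proof}
\emph{Termination.} Consider the first $k$ triples of a run, and let $m:=\dim S_0\le q-1$. If $m=0$, Lemma~\ref{lem:sep} forces $k=1$. Otherwise identify the linear span of $Q:=S_0-\bar w$ with $\R^m$ as in (G1), and put
\[
\xi_j:=w_j-\bar w,\qquad a_j(\xi):=-(\bar w+\xi)^\T y_j.
\]
Since $B\subseteq Q$, the gradient $\zeta_j$ of $a_j$ satisfies $|\zeta_j|\le\nu(y_j)$. By Lemma~\ref{lem:sep} and~\eqref{eq:inv}, for $i\ne j$,
\[
a_i(\xi_j)\le-h(w_j)\le a_j(\xi_j)+\eta,\qquad(\xi_i-\xi_j)^\T(\zeta_i-\zeta_j)\ge\eta.
\]
Assign $j$ to the largest $t\in\Theta$ with $w_j\in S_t$. Then either $2t>1$ or $w_j\notin S_{2t}$, so $1-2t\le\gamma(\xi_j)\le1$. By Lemma~\ref{lem:size}, Lemma~\ref{lem:shell} applies to the indices assigned to $t$, with $L=\ell(t/2)+2\eps/t$. Summing over $t$ bounds $k$, so the algorithm terminates.

Each triple costs at most two scalarizations, or three if (b) is included. Together with Theorem~\ref{thm:cone} we obtain, for every $\delta\in(0,1]$,
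\begin{equation}\label{eq:count}
N\le\kappa\sum_{t\in\Theta}\sqrt t\,\Big(\frac1t+\frac{\ell(t/2)}{\eps}\Big)^{\frac{q-1}2}.
\end{equation}
In view of~\eqref{eq:Omega}, the right side also bounds $\#\bar\X+\#\Y_{In}+\#\Y_{Out}$.

(a) The claims on $\Y_{In}$ and $\Y_{Out}$ are Theorem~\ref{thm:cone}(b). At termination, $h_k(u)<u^\T v+\eps$ for all $u\in\Omega$ and $v\in\PP\subseteq\mathcal O_k$. By separation,
\[
\conv\Gamma(\bar\X)+\Omega^+=\{y\mid u^\T y\ge h_k(u)\ \forall u\in\Omega\}.
\]
This set therefore contains $\PP+\eps\{c\}$, which is~\eqref{eq:sol}. By~\eqref{eq:inv}, $x_j$ is an $\eta$--solution of P$_1(w_j)$.

Taking the infimum over $v\in\PP$ gives $h\le h_k\le h+\eps$ on $\Omega=W\cap\Y_{Out}^+$. Each $w\in\Omega$ is a convex combination $\sum_u\lambda_uu$ of the vertices of one of the polytopes in step 6, and $h_k$ is linear on that polytope. Hence
\[
h(w)\le h_k(w)=\sum_u\lambda_uh_k(u)\le\sum_u\lambda_uh(u)+\eps.
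\]

(b) With exact solutions, $\sigma(w_j,y_j)=0$. So $x_j$ is optimal for P$_1(w_j)$ and is a weak minimizer. If $\Gamma(\X)+C$ is closed, replace each $x_j$ by the weak minimizer from Proposition~\ref{prop:scal}(c). As $C\subseteq\cone\Y_{Out}$, this preserves~\eqref{eq:sol}.

(c) Let $u$ and $u'=u+s(w'-\bar w)$ be as in the definition of $\ell(t)$. By Theorem~\ref{thm:cone}(c), there is $y\in\PP$ with $(u')^\T y=h(u')$ and $\norm y\le R(t/q)$. Then
\[
h(u)-h(u')\le(u-u')^\T y\le s\,(2/\alpha)R(t/q),
\]
so $\ell(t)\le(2/\alpha)R(t/q)$. The function $F(\tau):=(1/\tau+R(\tau)/\eps)^{(q-1)/2}$ is nonincreasing. The term of~\eqref{eq:count} with index $t$ is therefore at most
\[
\kappa\sqrt t\,F\Big(\frac t{2q}\Big)\le\kappa\int_{t/(4q)}^{t/(2q)}F(\tau)\frac{d\tau}{\sqrt\tau}.
\]
These intervals do not overlap and lie in $[\theta/(4q),1]$, and $\theta/(4q)=\alpha^2\delta/(64q)$.
\end{proof}

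For two familiar classes of problems the bound simplifies, and the restriction $\delta\le\delta_0$ disappears. Problem~\eqref{P} is \emph{self-bounded}~\cite{Ulus18} if $\PP$ lies in a translate of $\PP_\infty$. Since $c\in\Int\PP_\infty$, this means $\PP\subseteq\PP_\infty-\rho\{c\}$ for some $\rho\ge0$.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item If $q\ge3$ and $\PP\subseteq\PP_\infty-\rho\{c\}$, then for all $\delta\in(0,1]$,
\[
N\le\kappa\,\delta^{-(q-2)/2}(1+\rho/\eps)^{(q-1)/2}.
\]
\item Let $q\ge2$ and $\norm{\Gamma(x)}\le D$ on $\X$, where $D>0$. With $\delta:=\min\{1,\eps/D\}$, we have $N\le\kappa(1+D/\eps)^{(q-1)/2}$ and
\[
\PP\subseteq\conv\Gamma(\bar\X)+C-2\eps\{c\}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Here $-\rho\le h\le0$ on $W$. For $u,u',s,w'$ as in the definition of $\ell(t)$, the point $u'':=u'+t(w'-\bar w)$ lies in $S_0$. By concavity,
\[
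\frac{h(u)-h(u')}s\le\frac{h(u')-h(u'')}t\le\frac\rho t.
\]
Insert $\ell(t)\le\rho/t$ into~\eqref{eq:count}.

(b) Now $W=\{w\in C^+\mid c^\T w=1\}$, and $h$ and $h_k$ are $D$-Lipschitz on $W$ for $\norm\cdot_\infty$. Thus $\ell\le2D/\alpha$. The count follows from~\eqref{eq:count}, since $1/\theta\le\kappa(1+D/\eps)$ and $\sum_{t\in\Theta}\sqrt t\le4$. Theorem~\ref{thm:cone}(a) gives $h_k\le h+\eps+D\delta\le h+2\eps$ on $W$. The inclusion follows by separation.
\end{proof}

Part (b) concerns the solution concept of~\cite{LRU14}, with the original and possibly non-polyhedral cone $C$. It obtains for the number of scalarizations the order that \cite{AUU24,Als26a,Als26b} obtain for the number of iterations.

\section{A matching lower bound}\label{sec:lower}
The following bound concerns the size of a solution, so it does not depend on how the solution is found.

\begin{theorem}\label{thm:lower}
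Let $\bar R:(0,1]\to[0,\infty)$ be nonincreasing. There is a problem~\eqref{P} with polyhedral $C$, $\alpha=1$, closed $\Gamma(\X)+C$, $\delta_0\ge1/(4q)$ and profile $R\le\bar R$ that has the following property. If $q\ge3$, $\eps>0$ and $0<\delta\le1/(4q)$, then every $(\eps,\delta)$--infimizer $(\bar\X,\Y)$ satisfies
\[
\Phi_{\bar R}(\eps,4q\delta)\le\kappa\,(\#\bar\X+\#\Y).
\]
For $q=2$ the same holds with $\log(1/\delta)$ in place of $\#\Y$.
\end{theorem}
\begin{proof}
\emph{The problem.} Let $m:=q-1$ and $t_i:=2^{-i}$. Put $b_1:=0$, and for $i\ge2$ put $b_i:=\bar R(2t_i)/q$ and $a_i:=b_i-b_{i-1}\ge0$. Let $\phi_i:[0,1)\to\R$ be the function with $\phi_i(0)=0$ whose derivative is $0$ up to $1-2t_i$, equals $a_i$ from $1-t_i$ on, and is affine in between. The sum $\phi:=\sum_{i\ge2}\phi_i$ is locally finite, convex and differentiable. For $t\in[t_i,2t_i]$ we have $\phi'(1-t)\le b_i$, and $\phi'$ vanishes on $[0,\frac12]$. Hence
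\begin{equation}\label{eq:slope}
\phi'(1-t)\le\bar R(t)/q\qquad(0<t\le1).
\end{equation}
For $\omega,\xi\in\R^m$ with $|\omega|<1$ define
\[
g(\omega):=\phi(|\omega|),\qquad f(\xi):=\sup_{|\omega|<1}\big(\xi^\T\omega-g(\omega)\big).
\]
The function $f$ is convex, even and $1$-Lipschitz, with $0\le f(\xi)\le|\xi|$. Let $\Gamma$ be the identity, $x^0:=0$, $c:=(0,1)\in\R^m\times\R$, and
\[
\X:=\{(\xi,s)\mid s\ge f(\xi)\},\qquad C:=\{(\xi,s)\mid s\ge\norm\xi\}.
\]
Then $\PP=\X=\X+C$, and $\alpha=1$ is admissible. By conjugacy, $h(\omega,1)=-g(\omega)$ for $|\omega|<1$, and $h(\omega,1)=-\infty$ for $|\omega|>1$. So $\cl W=B\times\{1\}$, and we take $w^\circ:=c$ and $\delta_0:=8/\sqrt m$.

For $|\omega|<1$, the infimum $h(\omega,1)$ is attained at $(\xi,f(\xi))$ with $\xi=-\nabla g(\omega)$. This point has $\ell_1$ norm at most $(\sqrt m+1)|\xi|\le q\,\phi'(|\omega|)$. By~\eqref{eq:slope}, $R\le\bar R$.

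\emph{The directions.} Let $(\bar\X,\Y)$ be an $(\eps,\delta)$--infimizer and $S:=\{\omega\mid(\omega,1)\in\Y^+\}\subseteq B$. By Lemma~\ref{lem:polar}, for each $\omega\in B$ there are $\lambda>0$ and $\omega'\in S$ with $\norm{(\omega,1)-\lambda(\omega',1)}_\infty\le\delta$. Then $|1-\lambda|\le\delta$ and $|\omega-\omega'|\le2\sqrt m\,\delta\le q\delta$. Comparing support functions gives
\begin{equation}\label{eq:sandwich}
(1-q\delta)B\subseteq S\subseteq B.
\end{equation}
The polytope $S$ has at most $\#\Y$ facets. Their hyperplanes cut off closed caps of height at most $q\delta$, which cover the unit sphere. Each such cap has measure at most $\kappa\delta^{(m-1)/2}$. So for $q\ge3$,
\begin{equation}\label{eq:Y}
\delta^{-(q-2)/2}\le\kappa\,\#\Y.
\end{equation}

\emph{The points.} By~\eqref{eq:sol}, for each $\omega\in(1-q\delta)B$ some $x\in\bar\X$ satisfies $(\omega,1)^\T x\le-g(\omega)+\eps$. If the same $x$ serves $\omega$ and $\omega'$, then averaging the two inequalities gives
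\begin{equation}\label{eq:mid}
g(\omega)+g(\omega')-2g\Big(\frac{\omega+\omega'}2\Big)\le2\eps.
\end{equation}
We construct many weights, no two of which satisfy~\eqref{eq:mid}.

Let $I\ge2$ be the largest index with $t_I\ge q\delta$. Call $i\in\{2,\dots,I\}$ \emph{active} if $a_it_i\ge36\eps$. For active $i$ put
\[
\tau_i:=3\sqrt{\eps t_i/a_i},\qquad\beta_i:=9\sqrt{\eps/a_i},
\]
so that $\tau_i\le t_i/2$ and $\beta_i^2/16\le t_i/4$. Choose at least $t_i/(2\tau_i)$ radii in $[1-\frac32t_i,1-t_i]$ with mutual distances at least $\tau_i$. Choose also a maximal $\beta_i$-separated set of unit vectors. The products of these radii and unit vectors form a set $E_i\subseteq(1-q\delta)B$ with
\[
\#E_i\ge\kappa^{-1}(t_i/\tau_i)\beta_i^{-(m-1)}\ge\kappa^{-1}\sqrt{t_i}\,(a_i/\eps)^{m/2}.
\]

Take distinct $\omega\in E_i$ and $\omega'\in E_j$ with $r:=|\omega|\ge r':=|\omega'|$; then $j\le i$. Every summand of $g$ is convex, so the left side of~\eqref{eq:mid} is at least
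\[
J:=\phi_i(r)+\phi_i(r')-2\phi_i(|\omega+\omega'|/2).
\]
Suppose first that $r>r'$. Then $r'\le r-\tau_i$; for $j<i$ this follows from $r'\le1-2t_i$. We have $J\ge\phi_i(r)+\phi_i(r')-2\phi_i(\frac{r+r'}2)$, and this expression is nonincreasing in $r'\le r$. Evaluating it at $r'=r-\tau_i\ge1-2t_i$ gives
\[
J\ge\frac{a_i\tau_i^2}{4t_i}=\frac94\eps.
\]
Suppose now that $r=r'$. Then $j=i$ and $|\omega+\omega'|/2\le r(1-\beta_i^2/8)\le r-\beta_i^2/16$. Since $\phi_i'\ge a_i/4$ on $[r-t_i/4,r]$, we get
\[
J\ge\frac{a_i\beta_i^2}{32}=\frac{81}{32}\eps.
\]
In both cases~\eqref{eq:mid} fails. Hence $\#\bar\X\ge\sum_{i\text{ active}}\#E_i$. For inactive $i$ we have $a_i/\eps<36/t_i$, and so
\begin{equation}\label{eq:a}
\sum_{i=2}^I\sqrt{t_i}\,(a_i/\eps)^{m/2}\le\kappa\Big(\#\bar\X+\sum_{i=2}^It_i^{-(q-2)/2}\Big).
\end{equation}

\emph{Summation.} From $b_i=b_{i-1}+a_i$ we get $b_i^{m/2}\le\frac54b_{i-1}^{m/2}+\kappa a_i^{m/2}$. Multiply by $\sqrt{t_i}=\sqrt{t_{i-1}/2}$ and sum. As $5/(4\sqrt2)<1$ and $b_1=0$, it follows that~\eqref{eq:a} also holds with $b_i$ in place of $a_i$. The intervals $[2t_i,4t_i]$, $2\le i\le I$, cover $[4q\delta,1]$, and $\bar R\le qb_i$ on the $i$-th of them. Therefore
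\[
\Phi_{\bar R}(\eps,4q\delta)\le\kappa\Big(\#\bar\X+\sum_{i=2}^It_i^{-(q-2)/2}\Big).
\]
For $q\ge3$ the last sum is at most $\kappa\,\#\Y$ by~\eqref{eq:Y}. For $q=2$ it is at most $\log_2(1/\delta)$.
\end{proof}

\begin{remark}
The same lower bound holds for the number of scalarizations of any method with the following two properties. Each scalarization yields at most one feasible point and one weight in $W$. The set $\bar\X$ consists of points found in this way, and $\Y^+$ lies in the cone generated by the weights found. Algorithm~\ref{alg2} and the algorithms of~\cite{WURKH} are of this kind. Indeed, by~\eqref{eq:sandwich} the weights $(\omega_j,1)$ found define caps $\{\xi\mid|\xi|=1,\ \xi^\T\omega_j\ge1-q\delta\}$ that cover the sphere. So~\eqref{eq:Y} holds with their number in place of $\#\Y$.
\end{remark}

\begin{remark}
Corollary~\ref{cor}(a) is sharp as well. For $\delta\le1/(8q)$ put $\tau:=8q\delta$, and let $\bar R$ equal $\rho/\tau$ on $(0,\tau]$ and $0$ elsewhere. Then $g\le\rho$ by~\eqref{eq:slope}, so $f(\xi)\ge|\xi|-\rho$ and $\PP\subseteq\PP_\infty-\rho\{c\}$. On the other hand,
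\[
\Phi_{\bar R}(\eps,4q\delta)\ge\tfrac12\tau^{-(q-2)/2}(1+\rho/\eps)^{(q-1)/2}.
\]
\end{remark}

\section{Examples}\label{sec:ex}
The first example shows that the termination hypothesis of \cite[Theorem 6.1]{WURKH} can fail. The second evaluates our bound on a problem that is not self-bounded.

\begin{example}\label{ex:fail}
Let $C=\R^3_+$, let $\Gamma$ be the identity, and let
\[
\X=\{x\in\R^3_+\mid x_1+x_2\ge1+e^{-x_3}\}.
\]
We omit the translation of Assumption~\ref{ass}(c). Here $\PP=\X=\X+C$. Run the primal algorithm of~\cite{WURKH} with exact scalarizations, any $c$, any $\delta$ and any $\eps\le1$.

Each coordinate attains its minimum $0$ on $\X$. So the first phase returns the cone $C$ and the initial outer approximation $\R^3_+$. All later scalarizations have optimal solutions, since $\X+C$ is closed. Each cut is a halfspace that supports $\PP$ at a point of $\X$, with a normal $w\in\R^3_+\setminus\{0\}$.

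If $w_3=0$ and $w_1,w_2>0$, the infimum $\min\{w_1,w_2\}$ of $w^\T x$ over $\X$ is not attained. Hence every cut either has $w_3>0$ or is one of $y_1\ge0$ and $y_2\ge0$. After finitely many cuts, the outer approximation therefore still contains $(0,0,s)$ for all large $s$. But $(0,0,s)+\eps c\notin\PP$.

The outer approximation is the convex hull of its vertices plus $C$. So it always has a vertex $v$ with $v+\eps c\notin\PP$, and the algorithm never stops. Algorithm~\ref{alg2} returns a finite weak $(\eps,\delta)$--solution by Theorem~\ref{thm:main}(b).
\end{example}

\begin{example}
Let $C=\R^2_+$, $c=(\frac12,\frac12)$, let $\Gamma$ be the identity, and let $\X=\{x\mid x_2\ge x_1^2\}$. Up to translation, the upper image is that of \cite[Example 7.1]{WURKH}. We have $W=\{(s,2-s)\mid0\le s<2\}$, and the weight $(s,2-s)$ is minimized on the parabola at $x_1=-s/(4-2s)$. With $w^\circ=(1,1)$ and $\delta_0=8$ this gives $R(t)\le2/t^2$. For all $\eps,\delta\le1$, Algorithm~\ref{alg2} thus solves $O((\eps\delta)^{-1/2})$ scalarizations.
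\end{example}

\section{Conclusion}\label{sec:conc}
Every CVOP with a closed, pointed and solid ordering cone can be approximated in the $(\eps,\delta)$ sense by finitely many scalarizations. Neither compactness nor polyhedrality is needed, and attainment matters only when exact weak minimizers are wanted. For $q\ge3$, the worst-case number of scalarizations and the worst-case size of a solution are both given by $\Phi_R$, up to constant factors in the value and in $\delta$.

Some questions remain. For $q=2$, the upper and lower bounds differ by an additive term of order $\log(1/\delta)$. We have not counted the polyhedral computations in the objective space, and we have not tested the algorithm numerically. Finally, as in~\cite{WURKH}, the first phase requires a correct decision on whether a scalar problem is unbounded. It would be useful to know what can be guaranteed when this decision is only approximate.

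\end{document}
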